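\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{{\cal K}}
\newcommand{\T}{{\cal R}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\CAP}{{\rm Cap}}
\newcommand{\inter}{{\rm int}}
\newcommand{\QED}{\begin{flushright}QED\end{flushright}}

\begin{document}

\title{On the decay of the energy along the gradient flow\\
of the Bernoulli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Cardaliaguet and Ley \cite{cl08} proved that the sum
of volume and capacity does not increase along the viscosity solution of the
Bernoulli flow, provided that this solution does not fatten and that a null
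set of times is discarded. Their argument rests on minimizing movements and on
free boundary regularity. We give a short proof which needs neither: a set
minimizing the energy between two nearby solutions acts as a barrier for them.
The proof applies to the largest solution, at all times and for every initial
position.

\section{Introduction}

This paper is concerned with the gradient flow of the exterior Bernoulli free
boundary problem. A source $S\subset\R^N$, $N\geq2$, is given, and one looks
for a set $\Omega\supset\supset S$ which minimizes the energy
$$
\E(\Omega)=|\Omega|+{\rm cap}(\Omega),
$$
where $|\Omega|$ is the volume and
$$
{\rm cap}(\Omega)=\min\Big\{\int_\Omega|\nabla v|^2\;:\;
v\in H^1_0(\Omega),\ v=1\ \mbox{on}\ S\Big\}.
$$
The minimum is achieved by the capacity potential $u_\Omega$, which is harmonic
in $\Omega\setminus S$. The problem is surveyed in \cite{fr97}, and its flow
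is a model for the level set methods of shape optimization \cite{ajt04}.

The flow moves the boundary of $\Omega(t)$ with normal velocity
\begin{equation}\label{flow}
V=-1+|\nabla u_{\Omega(t)}|^2 .
\end{equation}
For smooth evolutions, Hadamard's formula gives
$\frac{d}{dt}\E(\Omega(t))=-\int_{\partial\Omega(t)}V^2\leq0$. Singularities
may however appear. Cardaliaguet and Ley \cite{cl07} continued the flow past
them by means of viscosity solutions, for which this computation has no
meaning. In \cite{cl08} they showed that the energy is nevertheless
nonincreasing on a set of times of full measure, when the solution is unique
and its boundary is negligible. They follow the route opened for mean curvature
motion by Almgren, Taylor and Wang \cite{atw93} and by Chambolle
\cite{chambolle04}: they build an implicit time discretization, bound its speed
by an analysis of the radial case, and identify its limit with the help of the
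regularity theory of Alt and Caffarelli \cite{ac81}. We know of no other proof.

We obtain this result without approximating the flow by a scheme. The idea is
easy to see when all the sets are smooth. Enclose the solution between two
nearby solutions, and let $A$ minimize the energy among the sets lying between
them at time $s$. At a point where $A$ touches the inner obstacle, minimality
gives $|\nabla u_A|\leq1$. The obstacle has a smaller potential than $A$, so
its velocity at this point is nonpositive. In the same way, the outer obstacle
has a nonnegative velocity wherever it touches $A$. Hence the obstacles do not
run into $A$, and the constrained minimum of the energy cannot increase. When
the obstacles close in on the solution, this minimum tends to the energy of the
solution.

To make this rigorous we use two facts about the flow, both taken from
\cite{cl07} and neither involving the energy: the existence of a largest
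solution, and the inclusion principle. No regularity of $A$ is needed, not even
the continuity of its potential. The hypotheses of \cite{cl08} and the
exceptional set of times turn out to be unnecessary (Theorem \ref{main}).

Solutions of obstacle problems have served as barriers before. White
\cite{white00} used them to prove the one-sided minimizing property of mean
convex flows, and Abedin, Feldman and Stinson \cite{afs26} did so for extremal
solutions of the stationary Bernoulli problem. In these works the flow is
monotone or there is no time variable. What we add is the use of two moving
obstacles, which requires no monotonicity of the flow. Lemma \ref{euler} below
is a version of the known fact that minimizers of the Alt--Caffarelli
functional are viscosity solutions \cite[Proposition 7.1]{velichkov23}. Energy
comparisons close to the one in its proof can be found in the appendix of
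\cite{fkp23}.

Section \ref{sec:flow} collects what we need on the generalized flow, and
Section \ref{sec:cap} deals with the capacity of nonsmooth sets. The
constrained minimizers are studied in Section \ref{sec:min} and compared with
the flow in Section \ref{sec:barrier}. Section \ref{sec:energy} contains the
main theorem.

\section{Notations and basic facts on the generalized flow}
\label{sec:flow}

The source $S$ is the closure of a nonempty bounded open set with ${\cal C}^2$
boundary. We write $A\subset\subset B$ if $\overline A$ is a compact subset of
$\inter(B)$, and $\D$ for the family of bounded sets $K$ with
$S\subset\subset K$. The distance to $K$ is $d_K$, and $r_+=\max(r,0)$.

Let $\Sigma\in\D$ be open with ${\cal C}^2$ boundary. Its potential $u_\Sigma$,
extended by $0$ outside $\Sigma$, is nonnegative. It is of class ${\cal C}^1$
up to $\partial\Sigma$ from inside \cite[Section 8.11]{gt83}. For $\lambda>0$
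we set
$$
h_\lambda(x,\Sigma)=-1+\lambda|\nabla u_\Sigma(x)|^2,\qquad x\in\partial\Sigma,
$$
so that (\ref{flow}) reads $V=h_1$. For a smooth set which is not open,
$h_\lambda$ is computed with its interior. This quantity is continuous for the
${\cal C}^2$ convergence of sets \cite[Section 2.2]{cl07}.

Let $I=[t_0,T)$, with $T\leq+\infty$. The following vocabulary is that of
\cite{cl07}.
\begin{itemize}
\item A {\it tube} is a set $\K\subset I\times\R^N$ which is bounded over
compact time intervals. Its slices are denoted by $\K(t)$. Its closure and the
closure of its complement, both taken in $I\times\R^N$, are denoted by
$\overline\K$ and $\widehat\K$.
\item A set $\K\subset I\times\R^N$ is {\it left lower semicontinuous} if
$d_{\K(r)}(x)\to0$ as $r\to t^-$, whenever $t>t_0$ and $x\in\K(t)$.
\item A {\it test tube} at $(t,x)$, with $t>t_0$, is a tube $\T$ defined for
times near $t$, such that $\T(t)\in\D$ and $(t,x)\in\partial\T$, and whose
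boundary is ${\cal C}^2$ with an outward normal $(\nu_t,\nu_x)$ satisfying
$\nu_x\neq0$ everywhere. Its normal velocity is $V^\T=-\nu_t/|\nu_x|$.
Inclusions involving $\T$ refer to times near $t$ \cite[Remark 2.1]{cl07}.
\end{itemize}

\begin{Definition} Let $\K$ be a tube whose slices belong to $\D$.
\begin{enumerate}
\item $\K$ is a {\rm subsolution} for $h_\lambda$ if it is left lower
semicontinuous and $V^\T_{(t,x)}\leq h_\lambda(x,\T(t))$ for every test tube
$\T\supset\K$ at a point $(t,x)\in\K$.
\item $\K$ is a {\rm supersolution} for $h_\lambda$ if $\widehat\K$ is left
lower semicontinuous and $V^\T_{(t,x)}\geq h_\lambda(x,\T(t))$ for every test
tube $\T\subset\K$ at a point $(t,x)\in\widehat\K$.
\item $\K$ is a {\rm solution} if it is both.
\end{enumerate}
An open set $\Omega_0\in\D$ is an {\rm initial position} of a subsolution if
$\overline\K(t_0)\subset\overline{\Omega_0}$, of a supersolution if
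$\widehat\K(t_0)\cap\Omega_0=\emptyset$, and of a solution if both conditions
hold.
\end{Definition}

\begin{Theorem}[Cardaliaguet and Ley {\cite[Section 4]{cl07}}]\label{known} \
\begin{enumerate}
\item {\bf [Largest solution]} For every $\lambda>0$ and every open set
$\Omega_0\in\D$, there is a closed solution for $h_\lambda$ on $[0,+\infty)$,
with initial position $\Omega_0$, which contains every subsolution with this
initial position.
\item {\bf [Inclusion principle]} Let $0<\alpha<\beta$, let ${\cal L}$ be a
subsolution for $h_\alpha$ and ${\cal U}$ a supersolution for $h_\beta$ on
$[t_0,T)$. If $\overline{\cal L}(t_0)\cap\widehat{\cal U}(t_0)=\emptyset$, then
$\overline{\cal L}(t)\cap\widehat{\cal U}(t)=\emptyset$ for all $t\in[t_0,T)$.
\end{enumerate}
\end{Theorem}

From now on an open set $\Omega_0\in\D$ is fixed, and $\K^+=\K_1$ is the largest
solution for $h_1$ starting from it. For $\lambda>1$, let $\K_\lambda$ be the
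largest solution for $h_\lambda$ starting from $\{d_{\Omega_0}<\lambda-1\}$. By
the inclusion principle,
\begin{equation}\label{order}
\K_\alpha\cap\widehat{\K_\beta}=\emptyset,\quad\mbox{hence}\quad
\K_\alpha(t)\subset\subset\K_\beta(t),\qquad
\mbox{for}\ 1\leq\alpha<\beta\ \mbox{and}\ t\geq0 .
\end{equation}
The next lemma is an instance of the usual stability of viscosity solutions. We
include the routine proof.

\begin{Lemma}\label{stab}
We have $\K^+=\bigcap_{\lambda>1}\K_\lambda$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{stab}.} The intersection is a closed tube
$\K\supset\K^+$ with $\K(0)\subset\overline{\Omega_0}$. It is therefore enough
to check that $\K$ is a subsolution for $h_1$.

Let $\T\supset\K$ be a test tube at $(t,x)\in\K$. Over a small compact time
interval centered at $t$, write $\overline\T=\{\psi\leq0\}$, where $\psi$ is
${\cal C}^2$, equals $1$ outside a bounded set, and satisfies
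$\nabla_x\psi\neq0$ on $\{\psi=0\}$. Let $\chi$ be a smooth bounded function
which vanishes at $(t,x)$ and is positive elsewhere, and let $\eta>0$ be small.
The maximum of $\psi-\eta\chi$ on $\K$ is $0$ and is reached only at $(t,x)$.
So, as $\lambda\to1^+$, its maximum $\delta_\lambda$ on $\K_\lambda$ tends to
$0$ and is reached at points tending to $(t,x)$. At these points
$\{\psi-\eta\chi\leq\delta_\lambda\}$ is a test tube containing $\K_\lambda$.
Letting $\lambda\to1^+$ and then $\eta\to0$ in the subsolution inequality gives
$V^\T_{(t,x)}\leq h_1(x,\T(t))$.

Suppose that $\K$ is not left lower semicontinuous. Then there are $x\in\K(t)$,
$\rho>0$ and times $s<t$ arbitrarily close to $t$ for which $\K(s)$ lies in the
shell $\Sigma_0$, where
$$
\Sigma_a=\{y\;:\;2\rho-a<|y-x|<R+a\},\qquad 0\leq a\leq\rho,
$$
and $R$ is large and independent of $s$. By continuity, $h_3$ is bounded on the
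boundaries of these shells by some $c>0$. Thus $r\mapsto\Sigma_{c(r-s)}$ is a
classical supersolution for $h_3$ on $[s,s+\rho/c)$. It is also a viscosity
supersolution, since a test tube inside it has the same velocity at the contact
point and a smaller potential. Choose $s>t-\rho/c$, and then, by compactness,
$\lambda\in(1,2)$ such that $\K_\lambda(s)\subset\Sigma_0$. The inclusion
principle gives $x\notin\K_\lambda(t)$, a contradiction.
\QED

\section{Capacity of nonsmooth sets}
\label{sec:cap}

As in \cite{cl08}, the energy of a compact set $K\in\D$ is
$$
\E(K)=|K|+\sup\{{\rm cap}(\Omega)\;:\;\Omega\supset K
\ \mbox{open and bounded}\}.
$$
We shall also need measurable sets $A$ which coincide a.e.\ with an element of
$\D$. For them we put
$$
H(A)=\{w\in H^1(\R^N)\;:\;w=1\ \mbox{a.e. on}\ S,\
w=0\ \mbox{a.e. outside}\ A\}
$$
and
$$
\CAP(A)=\min_{w\in H(A)}\int_{\R^N}|\nabla w|^2 .
$$
This quantity is nonincreasing with respect to inclusion.

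\begin{Lemma}\label{cap}
If compact sets $K_n$ decrease to $K\in\D$, then $\CAP(K_n)\to\CAP(K)$.
Moreover $\E(K)=|K|+\CAP(K)$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{cap}.} Since $\CAP(K_n)\leq\CAP(K)$, the
minimizers for the sets $K_n$ are bounded in $H^1$. Any weak cluster point
belongs to $H(K)$, whence $\CAP(K)\leq\lim_n\CAP(K_n)$ and the first claim. If
$\Omega\supset K$ is open and bounded, then $H(K)\subset H^1_0(\Omega)$, so
that $\CAP(\overline\Omega)\leq{\rm cap}(\Omega)\leq\CAP(K)$. The second claim
follows by taking $\Omega=\{d_K<1/n\}$ and using the first.
\QED

\section{The constrained minimizers}
\label{sec:min}

Fix $\mu>0$ and two compact sets $P\subset Q$ in $\D$. A pair $(A,w)$ is
{\it admissible} if $A$ is measurable, $P\subset A\subset Q$ up to null sets,
and $w\in H(A)$. We minimize
$$
J(A,w)=|A|+\mu\int_{\R^N}|\nabla w|^2
$$
over admissible pairs, which amounts to minimizing $|A|+\mu\,\CAP(A)$.

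A minimizer exists. Indeed, let $(A_n,w_n)$ be a minimizing sequence. We may
assume that $w_n\geq0$, and that $w_n\to w$ weakly in $H^1$ and a.e. Then
$A=P\cup\{w>0\}$ satisfies ${\bf 1}_A\leq\liminf_n{\bf 1}_{A_n}$ a.e., and
$(A,w)$ is a minimizer by Fatou's lemma. We fix such a pair, with $w\geq0$, and
set
\begin{eqnarray*}
O&=&\{x\;:\;|B(x,r)\setminus A|=0\ \mbox{for some}\ r>0\},\\
F&=&\{x\;:\;|B(x,r)\cap A|>0\ \mbox{for all}\ r>0\}.
\end{eqnarray*}
The set $O$ is open, the set $F$ is compact, and
\begin{equation}\label{OF}
\inter(P)\subset O\subset F\subset Q,\qquad
O\subset A\subset F\ \ \mbox{up to null sets}.
\end{equation}

\begin{Lemma}\label{euler}
Let $\Sigma\in\D$ be open with ${\cal C}^2$ boundary, and let
$x\in\partial\Sigma$.
\begin{enumerate}
\item If $\Sigma\subset O$ and $x\in\inter(Q)\setminus O$, then
$h_\mu(x,\Sigma)\leq0$.
\item If $F\subset\overline\Sigma$ and $x\in F\setminus P$, then
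$h_\mu(x,\Sigma)\geq0$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{euler}.} We treat both cases together, with
$\sigma=1$ in the first and $\sigma=-1$ in the second. Take $x=0$ and write
$u=u_\Sigma$ and $p=|\nabla u(0)|$. Assume by contradiction that
$\sigma(\mu p^2-1)>0$.

We first compare $u$ and $w$. The function $\zeta=(\sigma(u-w))_+$ vanishes
a.e.\ on $S$ and outside $\Sigma\cap A$. So $\int\nabla w\cdot\nabla\zeta=0$ by
minimality of $w$, and $\int\nabla u\cdot\nabla\zeta=0$ because $u$ is harmonic
in $\Sigma\setminus S$. Subtracting, we get $\zeta=0$, that is,
\begin{equation}\label{uw}
\sigma(w-u)\geq0\quad\mbox{a.e.}
\end{equation}

Next we build a barrier. Let $d$ be the signed distance to $\partial\Sigma$,
counted positive in $\Sigma$. It is ${\cal C}^2$ near $0$, and
$u(y)=(p+o(1))\,d(y)_+$ as $y\to0$. Choose $\gamma$ strictly between $p$ and
$\mu^{-1/2}$, then $M$ with $2M>2N+\gamma|\Delta d(0)|$, and define in
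$B=B(0,\rho)$
$$
\phi(y)=\gamma\,d(y)+\sigma\Big(M\,d(y)^2+\frac{\rho^2}{2}-|y|^2\Big).
$$
We have $\sigma\phi(0)>0$, $\nabla\phi=\gamma\nabla d+O(\rho)$ and
$\sigma\Delta\phi=\sigma\gamma\Delta d+2M-2N+O(\rho)$. Hence, for $\rho$ small,
\begin{equation}\label{phi}
\sigma\Delta\phi>0\quad\mbox{and}\quad
\sigma(\mu|\nabla\phi|^2-1)>0\qquad\mbox{in}\ B .
\end{equation}
Where $|y|^2\geq\rho^2/2$, we have
$\sigma\phi\leq\sigma(\gamma+\sigma Md)\,d$. Since $\gamma>0$ and
$\sigma\gamma<\sigma p$, this and (\ref{uw}) give, for $\rho$ small,
\begin{equation}\label{shell}
\sigma\phi_+\leq\sigma(\gamma+\sigma Md)\,d_+\leq\sigma u\leq\sigma w
\qquad\mbox{a.e. in}\ B\setminus B(0,\rho/\sqrt2).
\end{equation}
We also take $\rho$ so small that $B$ misses $S$, lies in $Q$ in the first
case, and misses $P$ in the second.

We now modify $(A,w)$ inside $B$ only, replacing it there by
$$
(A',v)=\left\{\begin{array}{ll}
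\big(A\cup\{\phi>0\},\ \max(w,\phi_+)\big)&\mbox{if}\ \sigma=1,\\[1mm]
\big(A\cap\{\phi>0\},\ \min(w,\phi_+)\big)&\mbox{if}\ \sigma=-1.
\end{array}\right.
$$
By (\ref{shell}), $v=w$ near $\partial B$, so the new pair is admissible. As
$\sigma(v-w)\geq0$, we have
$\int_B\nabla\phi\cdot\nabla(w-v)=\int_B(v-w)\Delta\phi\geq0$, and therefore
$$
\int_B\big(|\nabla w|^2-|\nabla v|^2\big)\geq
\int_B\big(|\nabla(w-\phi)|^2-|\nabla(v-\phi)|^2\big).
$$
Let $G\subset B$ be the symmetric difference of $A$ and $A'$. Outside $G$ we
have $v=w$ or $v=\phi$, so the last integrand is a.e.\ nonnegative. On $G$ we
have $w=0$ and $v=\phi$ if $\sigma=1$, and $v=0$ if $\sigma=-1$. In both cases
the integrand is a.e.\ at least $\sigma|\nabla\phi|^2$ there. Since
$|A'|-|A|=\sigma|G|$, we obtain
$$
0\geq J(A,w)-J(A',v)\geq\int_G\sigma(\mu|\nabla\phi|^2-1),
$$
and $|G|=0$ by (\ref{phi}). But $\sigma\phi>0$ near $0$. So a neighborhood of
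$0$ is a.e.\ contained in $A$ in the first case, and a.e.\ disjoint from $A$ in
the second. This contradicts $0\notin O$ and $0\in F$, respectively.
\QED

\section{Constrained minimizers and viscosity solutions}
\label{sec:barrier}

Lemma \ref{euler} says that $O$ is a stationary supersolution away from the
outer obstacle, and that $F$ is a stationary subsolution away from the inner
one. A solution lying between the obstacles can be used to cover the remaining
points.

\begin{Lemma}\label{glue}
With the notations of Section \ref{sec:min}, let $\K$ be a closed solution for
$h_\mu$ on $I=[t_0,T)$ such that $P\subset\K(t)\subset\inter(Q)$ for all
$t\in I$. Then
$$
{\cal U}=\K\cap(I\times O)\qquad\mbox{and}\qquad{\cal L}=\K\cup(I\times F)
$$
are respectively a supersolution and a subsolution for $h_\mu$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{glue}.} The slices of both tubes belong to
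$\D$ by (\ref{OF}). The sets
$\widehat{\cal U}=\widehat\K\cup(I\times(\R^N\setminus O))$ and ${\cal L}$ are
left lower semicontinuous, each being the union of two such sets.

Let $\T\subset{\cal U}$ be a test tube at $(t,x)\in\widehat{\cal U}$. If
$(t,x)\in\widehat\K$, the required inequality holds because $\K$ is a
supersolution. Otherwise $x\notin O$ and $x\in\K(t)\subset\inter(Q)$. The line
$r\mapsto(r,x)$ then stays outside $\T$, so it is tangent to $\partial\T$ at
$(t,x)$. With the first part of Lemma \ref{euler}, this gives
$V^\T_{(t,x)}=0\geq h_\mu(x,\T(t))$.

Let now $\T\supset{\cal L}$ be a test tube at $(t,x)\in{\cal L}$. If
$(t,x)\in\K$, we use the fact that $\K$ is a subsolution. Otherwise
$x\in F\setminus P$ and the line $r\mapsto(r,x)$ stays in $\T$. With the second
part of Lemma \ref{euler}, this gives $V^\T_{(t,x)}=0\leq h_\mu(x,\T(t))$.
\QED

We now take the solutions $\K_\lambda$ as obstacles. For $\mu>1$,
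$0<\theta\leq\mu-1$ and $t\geq0$, let
$$
m_\mu(\theta,t)=\min\big\{|A|+\mu\,\CAP(A)\;:\;
\K_{\mu-\theta}(t)\subset A\subset\K_{\mu+\theta}(t)\big\},
$$
where $A$ is measurable and the inclusions hold up to null sets.

\begin{Proposition}\label{mono}
If $0\leq s\leq t$ and $0<\theta<\theta'\leq\mu-1$, then
$m_\mu(\theta',t)\leq m_\mu(\theta,s)$.
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{mono}.} By (\ref{order}) and
compactness, over the time interval $[0,t+1]$ the set $\K_{\mu-\theta}$ is at a
positive distance from $\widehat{\K_\mu}$, and $\K_\mu$ is at a positive
distance from $\widehat{\K_{\mu+\theta}}$. So there is $\tau\in(0,1)$ such that
\begin{equation}\label{tau}
\K_{\mu-\theta}(r')\subset\subset\K_\mu(r)\subset\subset\K_{\mu+\theta}(r')
\qquad\mbox{if}\ r,r'\in[0,t+1]\ \mbox{and}\ |r-r'|<\tau .
\end{equation}
Choose $s=t_0\leq\dots\leq t_n=t$ with steps smaller than $\tau$, and
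$\theta=\theta_0<\dots<\theta_n=\theta'$. It is enough to prove that
$m_\mu(\theta_{i+1},t_{i+1})\leq m_\mu(\theta_i,t_i)$ for each $i<n$.

Let $A$, $O$ and $F$ be given by Section \ref{sec:min} for
$P=\K_{\mu-\theta_i}(t_i)$ and $Q=\K_{\mu+\theta_i}(t_i)$. By (\ref{tau}) and
(\ref{order}), Lemma \ref{glue} applies to $\K=\K_\mu$ on $I=[t_i,t_i+\tau)$.
It provides a supersolution ${\cal U}$ and a subsolution ${\cal L}$ for
$h_\mu$.

Put $\alpha=\mu-\theta_{i+1}$ and $\beta=\mu+\theta_{i+1}$. By (\ref{order})
and (\ref{OF}), the set $\K_\alpha(t_i)$ lies in $\inter(P)\subset O$ and
misses $\widehat{\K_\mu}(t_i)$, so it misses $\widehat{\cal U}(t_i)$. Likewise
the closed tube ${\cal L}$ satisfies ${\cal L}(t_i)\subset Q$, and $Q$ misses
$\widehat{\K_\beta}(t_i)$. Since $\alpha<\mu<\beta$, the inclusion principle
applies to both pairs and gives
$$
\K_\alpha(t_{i+1})\subset{\cal U}(t_{i+1})\subset O,\qquad
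F\subset{\cal L}(t_{i+1})\subset\K_\beta(t_{i+1}).
$$
By (\ref{OF}), the set $A$, which achieves $m_\mu(\theta_i,t_i)$, is thus a
competitor for $m_\mu(\theta_{i+1},t_{i+1})$.
\QED

\section{The energy does not increase along the flow}
\label{sec:energy}

\begin{Theorem}\label{main}
Let $\Omega_0$ be a bounded open set with $S\subset\subset\Omega_0$, and let
$\K^+$ be the largest viscosity solution of (\ref{flow}) with initial position
$\Omega_0$. Then
$$
\E(\K^+(t))\leq\E(\K^+(s))\qquad\mbox{for all}\ \ 0\leq s\leq t .
$$
\end{Theorem}

\begin{Remark}{\rm
The main theorem of \cite{cl08} (Theorem 6.1 of the arXiv version) is this
inequality for $s$ and $t$ in a set of full measure. It assumes that the
solution is unique, that $|\partial\Omega_0|=0$ and that
$|\K^+\setminus\K^-|=0$, where $\K^-$ is the smallest solution. It is thus
contained in Theorem \ref{main}. The method of \cite{cl08} also yields the
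convergence of the discrete scheme, about which our proof says nothing.}
\end{Remark}

\noindent{\bf Proof of Theorem \ref{main}.} Let $\epsilon>0$ and
$\mu=1+2\epsilon$. Every competitor for $m_\mu(2\epsilon,t)$ lies between
$\K^+(t)$ and $\K_{1+4\epsilon}(t)$. The set $\K_\mu(s)$ contains $\K^+(s)$ and
is a competitor for $m_\mu(\epsilon,s)$. Proposition \ref{mono} therefore gives
\begin{eqnarray*}
|\K^+(t)|+\CAP(\K_{1+4\epsilon}(t))&\leq&m_\mu(2\epsilon,t)\\
&\leq&m_\mu(\epsilon,s)\;\leq\;
|\K_{1+2\epsilon}(s)|+(1+2\epsilon)\,\CAP(\K^+(s)).
\end{eqnarray*}
As $\epsilon$ decreases to $0$, the compact sets $\K_{1+4\epsilon}(t)$ and
$\K_{1+2\epsilon}(s)$ decrease to $\K^+(t)$ and $\K^+(s)$, by Lemma \ref{stab}.
By Lemma \ref{cap}, the left-hand side tends to $\E(\K^+(t))$ and the
right-hand side tends to $\E(\K^+(s))$.
\QED

\end{document}
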